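# Exact Pinning Exponent and Suppression of the Microscopic Oscillations in the Quantum Nucleation of Vortices in a Thin Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Iengo–Jug path integral for dissipative vortex-antivortex nucleation in a periodic pinning potential, keeping every mode of the vortex loop. For friction above twice the localization threshold, we obtain the leading pinning contribution to the exponent for large loops in closed form, at any ratio of driving to pinning force. We also prove that the predicted oscillations of the rate with the current disappear for large loops in a shallow potential. The earlier Bessel-function formula is recovered as the limit of infinite friction at fixed loop size.

---

A supercurrent in a thin film can decay at zero temperature and in zero magnetic field, because the Magnus force pulls virtual vortex-antivortex pairs apart [1]. This is a condensed-matter version of Schwinger pair creation, and it continues to attract attention for that reason [2]. In a superconductor the vortices are overdamped and pinned. One therefore needs the nucleation rate $\Gamma$, as a function of the current density $J$, when both effects are present.

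Iengo and Jug wrote $\Gamma$ as a path integral with Caldeira–Leggett friction [3,4], and then added a cosine pinning potential [5]. They kept the lowest harmonic of the vortex loop and treated the others variationally. Apart from a power-law prefactor and a shift of the activation energy, pinning then multiplies the rate by

$$K_{\rm IJ}=I_0\big(\hat g\,J_0(z)\big). \tag{1}$$

Here $z\propto1/J$ is the loop amplitude times the pinning wavenumber, and $\hat g$ is a renormalized pinning strength. Equation (1) predicts deep oscillations of $\Gamma(J)$. The later and fuller treatment [6] has the same form, and we know of no controlled evaluation. (Our $z$ agrees with Ref. [6]; that of Ref. [5] is larger by $\sqrt2$.)

In this Letter we treat the same path integral without a variational step. We first perform the proper-time integral exactly, Eq. (5). We then show that the pinning factor obeys $\ln K=z\Phi+o(z)$, and give $\Phi$ explicitly in Eq. (18). This term is missing from Eq. (1) and cannot be absorbed into the activation energy. Finally we prove a bound, Eq. (28), which forces the oscillations of $\ln K$ to vanish in a regime where Eq. (1) makes them grow as $\sqrt z$.

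We first recall the model [5,6], with $\hbar=1$. A vortex of nucleation energy ${\cal E}_0$ is driven along the coordinate $q$ by the force $E=2\pi J$. It sees the potential $V=A_0(1-\cos kq)$, where $k=2\pi/d$ and $A_0=2{\cal E}_0U_0$, and the pinning amplitude is shallow, $|U_0|\ll{\cal E}_0$. The magnetic-like part of the Magnus force is absorbed into the friction $\eta$. The transverse coordinate will be restored at the end. The rate is

$$\Gamma={\cal C}\,{\rm Im}\!\int\!\frac{d\tau}{\tau^{3/2}}\Big\langle\exp\Big\{-\tau\Big({\cal E}_0^2+\overline V-2E^2\sum_{n=1}^N|q_n|^2\Big)\Big\}\Big\rangle . \tag{2}$$

The $q_n$ are the Fourier modes of a closed loop $q(\theta)$, and a bar denotes $\int_0^{2\pi}d\theta/2\pi$. The average has weight $\exp(-2\pi\eta\sum_n n|q_n|^2)$, with $q_0$ uniform over a period. The constant ${\cal C}$ is independent of $\tau$ and $V$. As in Ref. [6], the number of modes is fixed at $N=[\Omega\tau_1/2\pi]$, where $\tau_1=\pi\eta/E^2$ and $\Omega$ is the bath cutoff. We take Eq. (2) as the definition of the problem.

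Put $\varphi=kq$ and $\Delta=\eta_c/\eta$, where $\eta_c=k^2/2\pi$ is the localization threshold [7]. The $e_n=n|\varphi_n|^2/\Delta$ are independent exponential variables of unit mean. For $\tau=x\tau_1$ the exponent in Eq. (2) is $x(Y-S)$, where $Y=X+gM$ and

$$\begin{aligned}X&=\sum_{n\le N}\frac{e_n}{n}-\ln N, & M&=e^{\Delta H_N}\,\overline{\cos\varphi}\equiv\overline{:\!\cos\varphi\!:}\,,\\ S&=\tau_1({\cal E}_0^2+A_0)-\ln N, & g&=\tau_1A_0e^{-\Delta H_N}.\end{aligned}\tag{3}$$

Here $H_N=\sum_{n\le N}1/n$. The shift $\varphi_0\to\varphi_0+\pi$ reverses $M$, so we may take $g\ge0$. We also define

$$z=2\sqrt{\Delta S},\qquad z_p=2\Big[\frac{g}{2\Gamma_E(\Delta)}\Big]^{1/(1-\Delta)},\qquad\lambda=\frac{z_p}{z}, \tag{4}$$

with $\Gamma_E$ Euler's function. Then $z\simeq\sqrt2k{\cal E}_0/E$ and $z_p\propto J^{-2}$, so that $\lambda=J_p/J$. For small $\Delta$ one has $\lambda\simeq k|U_0|/\sqrt2E$, and $J_p$ is of the order of the depinning current. The ratio $z_p/z^2$ measures the renormalized pinning energy in units of ${\cal E}_0$.

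The exponent is linear in $x$, so the proper-time integral can be done first. The Feynman prescription puts the contour on the imaginary axis. After the usual subtraction at $x=0$,

$$\int_0^{i\infty}\frac{dx}{x^{3/2}}\big(e^{-x(S-Y)}-1\big)=-2\sqrt\pi\,(S-Y-i0)^{1/2}.$$

The integral of the modulus is at most a constant times $|S-Y|^{1/2}$, which justifies the exchange with the average. As in Ref. [5] we write $\Gamma=\Gamma_0K$, where $\Gamma_0=\pi{\cal C}\tau_1^{-1/2}e^{-S}$ is the contribution of the pole $x=1$ at $g=0$. With $y_+=\max(y,0)$ we obtain

$$K=\frac{2e^S}{\sqrt\pi}\big\langle(Y-S)_+^{1/2}\big\rangle=\big\langle e^Y\kappa(Y-S)\big\rangle,\qquad\kappa(y)=\frac{2}{\sqrt\pi}\,y_+^{1/2}e^{-y}. \tag{5}$$

This holds for every friction and pinning strength. Note that $\int\kappa\,dy=1$.

From now on $0<\Delta<1/2$, that is $\eta>2\eta_c$, and we remove the cutoff, $N\to\infty$ at fixed $S$ and $g$. Then $X$ tends to a Gumbel variable [8]. The martingale $M$ converges in mean square [9], because $\langle M^2\rangle\le C\int_0^\pi\theta^{-2\Delta}d\theta$. Constants $C,c$ may depend on $\Delta$. With $X'=X-e_1$,

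$$K=\int_0^\infty de_1\,\big\langle e^{X'+gM}\kappa(e_1+X'+gM-S)\big\rangle_{e_1},\qquad\langle e^{xX'}\rangle=\Gamma_E(2-x)\quad(x<2), \tag{6}$$

where the subscript means that $e_1$ is held fixed. At $g=0$ this tends to 1 as $S\to\infty$. Since $M$ is symmetric at fixed $X$, Eq. (5) gives $K\ge\frac12K|_{g=0}\ge\frac13$ for large $S$.

Before evaluating $K$ we need a bound on short-scale fluctuations, of a type familiar from Ref. [10]. Choose an even Schwartz function $b\ge0$ with $b(0)>0$ and $\int_0^\infty b=1$, whose Fourier transform is supported in $[-1,1]$. Fix $n_0\ge1$ and hold the modes $|n|\le n_0$ fixed. Write each higher mode as a sum of independent contributions from scales $r>0$, with variance $\Delta\,b(rn)\,dr$.

Consider $M[w]=\overline{w:\!\cos(\varphi+\psi)\!:}$, for real functions $\psi$ and $w$ with $|w|\le1$. Averaging over the scales below $r\le1$ gives $M_r=c_r\,\overline{w\cos(\varphi^r+\psi)}$. Here $\varphi^r$ contains the remaining scales, and $c_r\le Cr^{-\Delta}$.

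The shell $(r/2,r)$ has mode variances at most $Cr$. Hence $M_{r/2}$ is a function of the standard normal variables of that shell with mean $M_r$ and Lipschitz constant at most $Cr^{1/2-\Delta}$. Gaussian concentration states that $\ln\langle e^{F-\langle F\rangle}\rangle\le\frac12({\rm Lip}\,F)^2$. Summing it over dyadic shells, and using Jensen's inequality for the lower bound, we get

$$0\le\ln\big\langle e^{g(M[w]-M_r)}\big\rangle_{{\rm scales}<r}\le Cg^2r^{1-2\Delta}. \tag{7}$$

The choice $r=1/(1+z_p)$ gives, whatever the values of the fixed modes,

$$\big|\ln\langle e^{gM[w]}\rangle\big|\le C(1+z_p). \tag{8}$$

Since $\kappa(y)\le Ce^{\pm y/2}$ for both signs, Hölder's inequality now bounds the integrand of Eq. (6) by

$$\exp\{-\tfrac12|e_1-S|+C(1+z_p)\}. \tag{9}$$

These bounds show when Eq. (1) is right. Let $\Delta\to0$ at fixed $z$ and $g$. At fixed $e_1-S$ we have $2|\varphi_1|\to z$ and $M\to J_0(z)\cos\varphi_0$ in mean square, while the law of $X'$ does not change. Equation (7) with $r=1$ is uniform as $\Delta\to0$ and provides domination as in Eq. (9). Therefore

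$$\lim_{\Delta\to0}K=I_0\big(gJ_0(z)\big). \tag{10}$$

We now turn to large loops at finite friction, $z\to\infty$ with $\Delta$ and $\lambda>0$ fixed. This is the limit of large ${\cal E}_0/U_0$ at a given $J/J_p$. The derivation has four steps.

*(i) Slow distortions of the loop do not change the pinning free energy at order $z$.* Take large numbers $\Lambda$ and $R$. Let $\xi$ be the part of the field with $|n|>n_0$ and $1/(\Lambda z)<r<R/z$. Define

$$G[\psi]=\ln\big\langle\exp\{g_\Lambda\,\overline{\cos(\psi+\xi)}\}\big\rangle,\qquad g_\Lambda=g\,c_{1/(\Lambda z)}\le Cz,$$

and put $\varepsilon=R^{-1/7}$. In steps (i) and (ii), $C$ may depend on $\Lambda,n_0,\lambda$, but not on $R$. Write $\|h\|^2=\overline{h^2}$. We claim that for large $z$, any $\psi$ and any periodic $h$,

$$|G[\psi+h]-G[\psi]|\le C\sqrt\varepsilon\,z\qquad\text{if }\|h'\|\le\varepsilon^3z. \tag{11}$$

The idea is to use the periodicity of the potential to replace $h$ by a bounded function. Let $\sigma(x)$ be odd and $2\pi$-periodic, equal to $x$ for $|x|\le\pi(1-\varepsilon)$, and falling linearly to zero at $\pm\pi$. With $\ell=\lceil\varepsilon^2z\rceil$ put

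$$\tilde h=\sigma(h+\ell\theta+\alpha)-\sigma(\ell\theta+\alpha).$$

Averaging over the constant $\alpha$ shows that, for some $\alpha$, $\tilde h=h$ modulo $2\pi$ outside a fraction $2\varepsilon$ of the circle. Moreover $|\tilde h|\le2\pi$ and $\|\tilde h'\|\le4\varepsilon z$.

Let $\Sigma$ be a periodic primitive of $\sigma$. Then $\ell\sigma=\partial_\theta\Sigma-h'\sigma$, both functions being evaluated at $h+\ell\theta+\alpha$. An integration by parts gives $|\tilde h_n|\le C\varepsilon$ for $|n|\le n_0$. The projection $\hat h$ of $\tilde h$ on the modes $n_0<|n|\le z$ therefore satisfies $\|\hat h-\tilde h\|\le C\varepsilon$. Replacing $h$ by $\hat h$ thus changes $G$ by at most $C\varepsilon z$.

On these modes $\langle|\xi_n|^2\rangle\ge c/(|n|+z/R)$, because $b(0)>0$. Hence

$$\sum_n\frac{|\hat h_n|^2}{\langle|\xi_n|^2\rangle}\le C\Big(\|\tilde h\|\,\|\tilde h'\|+\frac zR\|\tilde h\|^2\Big)\le C\varepsilon z.$$

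Shift $\xi$ by $\hat h$ and apply Hölder's inequality with exponent $1+\sqrt\varepsilon$ on the pinning weight. The pinning term is bounded by $g_\Lambda$, so

$$G[\psi+\hat h]-G[\psi]\le2\sqrt\varepsilon\,g_\Lambda+C\varepsilon z/\sqrt\varepsilon .$$

The opposite shift gives the reverse inequality, and Eq. (11) follows.

*(ii) The loop can be cut into arcs of constant velocity.* Let $F[\psi]$ denote $\ln\langle e^{gM}\rangle$ when the modes $|n|\le n_0$ are replaced by the function $\psi$. By Eq. (7), removing the scales below $1/(\Lambda z)$ changes $F$ by at most $C'\Lambda^{2\Delta-1}z$, with $C'$ independent of $\Lambda$ and $R$.

Let $h$ be the part of the field with $r>R/z$. Then $\|h'\|^2$ is a sum of independent exponential variables. Their means are at most $Cz/R$ and add up to at most $C(z/R)^2$. By Chernoff's bound, the condition in Eq. (11) fails with probability at most $\exp(-cR^{1/7}z)$. For large $R$ this is negligible against $e^{-2g_\Lambda}$, so Eq. (11) removes these scales too.

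In the same way we may add to $\xi$ the missing modes $|n|\le n_0$, with variances $\Delta\int_{1/(\Lambda z)}^{R/z}b(rn)\,dr$. Call the resulting functional $\tilde G$. We have shown that

$$|F[\psi+h]-\tilde G[\psi]|\le\big(C\sqrt\varepsilon+C'\Lambda^{2\Delta-1}\big)z\qquad\text{if }\|h'\|\le\varepsilon^3z. \tag{12}$$

By Poisson summation, the field in $\tilde G$ is stationary and has zero covariance beyond the distance $R/z$.

Divide the circle into an even number $L>2\pi/\varepsilon^3$ of equal arcs, with midpoints $\theta_j=(2j-1)\pi/L$. By Eq. (12) we may replace $z\cos\theta$ by a closed polygon whose slopes $p_j$ are the integers nearest to $-z\sin\theta_j$. Deleting an interval of length $R/z$ at each corner changes $\tilde G$ by $O(1)$ as $z\to\infty$, and makes the arcs independent.

The contribution of an arc depends on its constant phase only by $O(1)$, since a translation by at most $\pi/|p_j|$ removes that phase. The same cutting applies to the profile $p_j\theta$, so the $j$th arc contributes $\tilde G[p_j\theta]/L+O(1)$.

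Within the error in Eq. (12), $\tilde G[p\theta]$ equals $\ln Z(p)$, where

$$Z(p)=\big\langle\exp\{g\,\overline{:\!\cos(\varphi+p\theta)\!:}\}\big\rangle$$

is averaged over all modes. Indeed, the modes $|n|\le n_0$ violate the condition in Eq. (12) with probability at most $e^{-c\varepsilon^6z^2}$.

Step (iii) shows that $z^{-1}\ln Z(p)$ tends to a continuous function $f(v)$ when $|p|/z\to v$. We let $z$, $L$, $R$ and $\Lambda$ tend to infinity, in that order. Uniformly for $\|h'\|\le z^{0.9}$, we obtain

$$z^{-1}F[z\cos\theta+h]\to\Phi(\lambda)\equiv\overline{f(|\sin\theta|)}. \tag{13}$$

*(iii) The constant-velocity problem is solvable.* $Z(p)$ is the twisted partition function of the boundary sine-Gordon model. Its series was found by Fendley, Lesage and Saleur [11], and the coefficients are derived rigorously for all $0<\Delta<1/2$ in Ref. [12]. For integer $p\ge0$ it reads $Z(\pm p)={\cal Z}(0)$, where

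$$\begin{aligned}{\cal Z}(y)&=\sum_{n\ge0}\ \sum_{0\le m_1\le\dots\le m_n}\ \prod_{j=1}^nu\big(y+m_j+(j-1)\Delta\big),\\ u(y)&=\Big(\frac{z_p}2\Big)^{2-2\Delta}\frac{\Gamma_E(y+\Delta)\,\Gamma_E(y+p+\Delta)}{\Gamma_E(y+1)\,\Gamma_E(y+p+1)}.\end{aligned}\tag{14}$$

The large-$p$ limit of this model has been studied in connection with transport [13], and we claim no novelty for it. We give a short derivation with error bounds.

Separating the terms with $m_1=0$ gives

$${\cal Z}(y)={\cal Z}(y+1)+u(y)\,{\cal Z}(y+\Delta). \tag{15}$$

The function $u$ is decreasing and summable. Hence $1\le{\cal Z}(y)\le\prod_{m\ge0}[1-u(y+m)]^{-1}$ for large $y$, and ${\cal Z}(\infty)=1$. Define the decreasing function $\nu(y)$ by

$$u=e^{\Delta\nu}(1-e^{-\nu}),$$

which is the relation known from exclusion statistics [14].

For the trial function $\exp\int_y^\infty\nu(y')\,dy'$, the left side of Eq. (15) is at most the right side. The ratio of ${\cal Z}$ to this function at $y$ is therefore at least the smaller of its values at $y+1$ and $y+\Delta$. Iterating to infinity shows that the ratio is at least 1. Replacing $\nu(y')$ by $\nu((y'-1)_+)$ reverses the inequalities. Thus

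$$0\le\ln Z(p)-\int_0^\infty\nu(y)\,dy\le\nu(0)=O(\ln z). \tag{16}$$

For $y=zx$ and $p/z\to v$ we have $u\to[\lambda^2/4x(x+v)]^{1-\Delta}$. The bounds $\Gamma_E(y+\Delta)/\Gamma_E(y+1)\le y^{\Delta-1}$ and $\nu\le C\ln(1+u)$ allow the limit to be taken under the integral. Using $\int\nu\,dx=\int x\,d\nu$ we find

$$f(v)=\frac12\int_0^\infty d\nu\,\big[\sqrt{v^2+\gamma^2}-v\big],\qquad\gamma(\nu)=\frac{\lambda}{[e^{\Delta\nu}(1-e^{-\nu})]^{a}},\qquad a=\frac1{2-2\Delta}. \tag{17}$$

In particular $\Phi$ is differentiable for $\lambda>0$.

*(iv) The free energy determines the rate.* For the upper bound, Eq. (9) restricts Eq. (6) to $|e_1-S|\le z^{3/2}$, where $2|\varphi_1|=z+O(\sqrt z)$. By rotation we may take $\varphi_1>0$. We bound $\kappa$ by a constant.

The part of $X'$ with $n>n_0$ has a finite exponential moment of order $n_0$. Hölder's inequality removes it, at the price of replacing $g$ by $gn_0/(n_0-1)$. The modes $2\le n\le n_0$ carry the integrable weights $e^{-(1-1/n)e_n}$. By Eq. (8), values $e_n>z^{3/2}$ are negligible. For the remaining values Eq. (13) applies. Letting $n_0\to\infty$ after $z\to\infty$ gives $\limsup z^{-1}\ln K\le\Phi$.

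For the lower bound, fix $e_1=S+O(z)$. Equation (13), with $n_0=1$, holds for all couplings $xg$ with $x$ near 1. Chernoff's bound then shows that, under the weight $e^{gM}$, the variable $gM/z$ tends in probability to $\mu=\lambda\Phi'(\lambda)/(1-\Delta)$.

Let $\beta>0$. By Eq. (6), the probability that $X'<-\beta z$ decays faster than any exponential in $z$. By Eq. (8) and the Schwarz inequality, this remains true under the weight $e^{gM}$. So the event $|gM-\mu z|\le\beta z$, $X'\ge-\beta z$ has unweighted probability at least $\exp\{z(\Phi-\mu-\beta)-o(z)\}$.

Now take $e_1$ in a unit interval starting at $S-\mu z+3\beta z$. On this event $Y-S\ge\beta z$, and the first form of Eq. (5) gives $\ln K\ge z(\Phi-4\beta)-o(z)$. Here $\beta$ is arbitrary, so the two bounds agree.

Performing the angular average in Eq. (13), we reach our first main result:

$$\boxed{\ \ln\frac{\Gamma}{\Gamma_0}=z\,\Phi(\lambda)+o(z),\qquad\Phi(\lambda)=\frac1\pi\int_0^\infty d\nu\,\Big[\sqrt{1+\gamma^2}\;{\bf E}\Big(\frac1{\sqrt{1+\gamma^2}}\Big)-1\Big].\ } \tag{18}$$

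Here ${\bf E}$ is the complete elliptic integral of the second kind as a function of its modulus, and $\gamma(\nu)$ is given in Eq. (17). The result holds for every $\eta>2\eta_c$ and every fixed $\lambda=J_p/J>0$.

The two ends of the crossover are explicit in terms of Euler's beta function ${\rm B}$. For $J\gg J_p$ we have $\nu\simeq u$, and dominated convergence gives

$$\Phi\simeq\frac1\pi\,{\rm B}(\Delta,1-2\Delta)\,{\rm B}(\Delta,\tfrac12)\,\Big(\frac\lambda2\Big)^{2-2\Delta}. \tag{19}$$

For $J\ll J_p$ we may replace $\gamma$ by $\gamma_0=\lambda e^{-a\Delta\nu}$ in $f(v)-f(0)$. The resulting error in the integrand tends to zero and is dominated by the integrable function $v(\gamma/\gamma_0-1)$. The remaining integral is elementary, and gives $f(v)-f(0)=-(\Delta^{-1}-1)\,v\,[1+\ln(\lambda/2v)]+o(1)$. Hence

$$\Phi=\frac\lambda2\,{\rm B}(a\Delta,1-a)-\frac2\pi\Big(\frac\eta{\eta_c}-1\Big)\Big(\ln\frac\lambda4+2\Big)+o(1). \tag{20}$$

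The first term contributes to $\ln\Gamma$ in proportion to $J^{-2}$, and it is the shift of the activation energy. The second is a further suppression, of the form $J^{-1}\ln(J_p/J)$. The loop crosses $2z/\pi$ lattice spacings, and each crossing costs a factor proportional to $(J/J_p)^{\eta/\eta_c-1}$. The distance from the localization threshold thus appears directly in the rate.

We come now to the oscillations, which are hidden in the $o(z)$ of Eq. (18). We no longer keep $\lambda$ fixed, and assume only that

$$\rho=\max\{z^{-1/4},\,(z_p/z^2)^{1/3}\} \tag{21}$$

is smaller than a constant depending on $\Delta$. This says that the loop is large and the pinning is shallow.

Let $K(t)$ be the pinning factor at loop size $z+t$ and coupling $g(t)$, for $|t|\le\pi$. Along a current sweep $g\propto z^{2-2\Delta}$, apart from the logarithm in $S$. We use only that $|d^jg/dt^j|\le Cg(0)/z^j$ for $j=1,2$.

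The mechanism is a soft mode. A reparametrization of the loop can change its first harmonic while leaving its turning points where they are. We compare two opposite deformations of this kind, as in Pfister's proof of the Mermin–Wagner theorem [15]. For an integer $m$ put

$$w=\cos\theta-\frac1{H_m}\sum_{j=1}^m\frac{\cos(2j+1)\theta}{j},\qquad\chi=\frac{w}{\sin\theta},\qquad h_s=\theta+\frac sz\chi,\qquad T_s\varphi=\varphi\circ h_s^{-1}. \tag{22}$$

Since $w(0)=w(\pi)=0$, the function $\chi$ is a trigonometric polynomial. We use $|s|\le2D$, where $D=\rho^{3/2}z$.

Every estimate below involves a fixed number of derivatives of $\chi$. Its constant is therefore at most $Cm^{C_0}$, with $C_0$ an absolute number. We write $O^*$ for such bounds and choose $m=\lfloor\rho^{-1/(8C_0)}\rfloor$, so that $m^{C_0}\le\rho^{-1/8}$. In particular $h_s$ is a diffeomorphism.

The dissipative action is $-\Delta^{-1}\iint\varphi'(\theta)\varphi'(\theta')\ln|e^{i\theta}-e^{i\theta'}|\,d\theta\,d\theta'/4\pi^2$. Under $T_s$ it changes by a quadratic form with a smooth kernel, so the Gaussian change of variables is legitimate (see also Ref. [16]). It reads $\langle{\cal F}(\varphi)\rangle=\langle e^{{\cal A}_s}{\cal F}(T_s\varphi)\rangle$, with

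$${\cal A}_s=\frac1\Delta\iint\frac{d\theta\,d\theta'}{4\pi^2}\,\varphi'(\theta)\varphi'(\theta')\ln\left|\frac{e^{ih_s(\theta)}-e^{ih_s(\theta')}}{e^{i\theta}-e^{i\theta'}}\right|+d_s. \tag{23}$$

Here $d_s$ is half the logarithm of the associated Fredholm determinant. The $j$th $s$-derivatives of the kernel and of $d_s$ are $O^*(z^{-j})$, for $j=1,2$.

The map rescales the short-distance cutoff by $h_s'$. The usual transformation of normal-ordered operators then gives, with $\tilde\varphi=\varphi-\varphi_0$,

$$\begin{aligned}M(T_s\varphi)&=\overline{h_s'^{\,1-\Delta}:\!\cos\varphi\!:}\,,\\ X(T_s\varphi)&=X+\frac{s}{2\Delta z}\,\overline{\chi':\!\tilde\varphi^2\!:}-\frac{s^2}{2\Delta z^2}\big(\overline{\chi'\tilde\varphi}\big)^2+\overline{h_s'\ln h_s'}\,.\end{aligned}\tag{24}$$

We next discard atypical loops. Write $\tilde\varphi=z\cos\theta+\zeta$. Call $\varphi$ *regular* if, for all test functions $\omega$ with $C^3$ norm at most 1,

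$$|\overline{\omega\zeta}|\le\rho z,\qquad|\overline{\omega:\!\zeta^2\!:}|\le\rho^2z^2,\qquad g\,|\overline{\omega:\!\cos\varphi\!:}|\le\rho^2z^2. \tag{25}$$

By rotation invariance we may restrict Eq. (5) to $|\arg\varphi_1|\le\theta_0=\rho^{5/4}$ and multiply by $\pi/\theta_0$. With an error at most $e^{-c\rho^2z^2}$ in $K(0)$, we may further require that $\varphi$ be regular and that $Y-S\le\rho^2z^2$. The reasons are as follows.

- Equation (9) restricts $|e_1-S|$ to $\rho^2z^2$, since $z_p\le\rho^3z^2$. The first harmonic of $\zeta$ is then $O(\rho^{5/4}z)$.
- Equation (25) holds if the $n$th Fourier coefficient of each of the three fields is at most $c(1+|n|)$ times the stated bound. The first field is Gaussian. The second has the exponential tails of a quadratic form in Gaussian variables. For the third we use Eq. (8) and Markov's inequality. Summing over $n$, the failure probability at fixed $\varphi_1$ is at most $e^{-c\rho^2z^2}$.
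- By Hölder's inequality with exponent $3/2$, the weight $e^{X'+gM}$ costs only a smaller $c$ and a factor $e^{C(1+z_p)}$.
- Finally, $\kappa(y)\le Ce^{-y/2}$ removes $Y-S>\rho^2z^2$.

Since $K(0)\ge1/3$, this error is also negligible in relative terms.

Call $\varphi$ *weakly regular* if Eq. (25) holds with the bounds doubled. The function $\psi_s=T_s(z\cos\theta)$ satisfies

$$\partial_s\psi_s=w+O^*(|s|/z),\qquad\partial_s^2\psi_s=O^*(1/z).$$

In particular $\psi_s-\psi_0=O^*(D)$, which is much smaller than $\rho z$. It follows that $\varphi$ is weakly regular whenever $T_s\varphi$ is regular. On weakly regular loops, $T_s$ changes $\arg\varphi_1$ by $O^*(D/z)$, which is at most $C\rho^{1/8}\theta_0$.

For a weakly regular loop define

$$y(s,t)=X(T_s\varphi)+g(t)M(T_s\varphi)-\frac{(z+t)^2}{4\Delta},\qquad W(s,t)={\cal A}_s+X(T_s\varphi)+g(t)M(T_s\varphi).$$

Insert $\tilde\varphi=z\cos\theta+\zeta$ in Eqs. (23) and (24). By Eq. (25), the $j$th $s$-derivative of the terms linear in $\zeta$ is $O^*(\rho z^{2-j})$. For the terms quadratic in $\zeta$, and for the pinning term, any $j$th derivative in $s,t$ is $O^*(\rho^2z^{2-j})$.

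The terms without $\zeta$ are $\sum_{n\ge1}|\psi_{s,n}|^2/\Delta$ in $X$, and $-\sum_{n\ge1}(n-1)|\psi_{s,n}|^2/\Delta$ in $W$ up to a constant. The first harmonic drops out of $W$, and

$$\frac2\Delta\sum_{n\ge1}(n-1)|w_n|^2=\frac2\Delta\sum_{j=1}^m\frac{2j}{4j^2H_m^2}=\frac1{\Delta H_m}.$$

With subscripts denoting derivatives, we obtain

$$\begin{aligned}&y_s,\ -y_t=\frac z{2\Delta}+O^*(\rho z), && y_{ss},\,y_{st},\,y_{tt}=O^*(1),\\ &W_s=O^*(\rho z), && W_{ss}=-\frac1{\Delta H_m}+O^*(\rho),\qquad W_{st},\,W_{tt}=O^*(\rho).\end{aligned}\tag{26}$$

Let ${\cal V}$ be the set of weakly regular loops for which $|\arg\varphi_1|\le(1+C\rho^{1/8})\theta_0$ and $y(\cdot,0)$ has a zero in $|s|\le D+\rho^2z$. On ${\cal V}$ this zero continues to a curve $s_*(t)$, with $s_*'=1+O^*(\rho)$ and $s_*''=O^*(1/z)$. The function $W_*(t)=W(s_*(t),t)$ therefore satisfies

$$W_*''=-\frac1{\Delta H_m}+O^*(\rho),\qquad\int_{-D'}^{D'}ds\,e^{W}\kappa(y)=\frac{2\Delta}{z}\,e^{W_*(t)}\,[1+O^*(\rho)], \tag{27}$$

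where $D'=D+2\rho^2z$. The second relation follows on taking $y$ as the integration variable, since $dW/dy=O^*(\rho)$ and $\int\kappa=1$.

Now change variables by $T_s$ in the restricted expression for $K(0)$, and average over $|s|\le D$. Since $y_s\ge z$, only loops in ${\cal V}$ contribute. With ${\cal N}=\pi\Delta/(\theta_0Dz)$, Eq. (27) gives

$$K(0)\le(1+C\rho^{1/8})\,{\cal N}\,\big\langle e^{W_*(0)}{\bf 1}_{\cal V}\big\rangle .$$

For $K(t)$ use instead an angular window $(1+2C\rho^{1/8})\theta_0$, which contains the images of all loops in ${\cal V}$. Average over $|s|\le D'$, and drop the loops outside ${\cal V}$, as positivity allows. Since $D'/D=1+2\rho^{1/2}$,

$$K(t)\ge(1-C\rho^{1/8})\,{\cal N}\,\big\langle e^{W_*(t)}{\bf 1}_{\cal V}\big\rangle .$$

By Eq. (27), $W_*(0)\le\frac12[W_*(t)+W_*(-t)]+t^2/(2\Delta H_m)+O^*(\rho)$. We apply the Schwarz inequality and use $H_m\ge\ln(1/\rho)/8C_0$. This gives our second main result:

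$$\boxed{\ \ln K(0)-\tfrac12\big[\ln K(t)+\ln K(-t)\big]\le\frac{\eta}{\eta_c}\,\frac{4C_0\,t^2}{\ln(1/\rho)}+C\rho^{1/8},\qquad|t|\le\pi.\ } \tag{28}$$

The left side is the height of $\ln K$ above its chord. For an oscillation $A\cos(2z+{\rm const})$ on a slowly varying background, it equals $2A$ at a maximum when $t=\pi/2$. Equation (28) therefore forces $A\to0$ as $\rho\to0$, whatever the ratio of pinning to driving force. It also keeps $A$ bounded as $J\to0$ in any fixed, sufficiently shallow potential.

In Eq. (1), on the other hand, the variational amplitude is $\hat g\propto z_p$. At the maxima of $|J_0|$ the left side of Eq. (28) would then be of order $z_p/\sqrt z=\lambda\sqrt z$, which diverges at fixed $\lambda$. The limits $\eta\to\infty$ and $z\to\infty$ thus do not commute. Equation (1) ties the turning points to the first harmonic, whereas the deformation (22) separates them at a cost of only $t^2/(2\Delta H_m)$.

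The transverse coordinate of the square pinning lattice is easily restored. It adds to $Y$ an independent term $gM_\perp$, and a second $A_0$ to $S$ in Eq. (3). Its exponential moments are given by $Z(0)$, so step (iv) replaces $\Phi$ by $\Phi+f(0)$. This is a further shift of the activation energy. Equation (28) is unchanged, as one sees by adding $g|M_\perp|\le\rho^2z^2$ to Eq. (25).

As an illustration, the YBCO parameters of Ref. [5], $\eta=10^{-2}\,$Å$^{-2}$ and $d=50\,$Å, give $\eta\simeq4\eta_c$. This is within our range, and by Eq. (20) each lattice crossing then costs a factor close to the third power of $J/J_p$. In that example, however, $z$ is only about 10 and the pinning is not shallow. Our asymptotic bound does not exclude oscillations there. Equations (10) and (28) indicate that they should be sought with small loops and strong friction.

All our statements concern the model of Eq. (2), at zero temperature and without the vortex-antivortex interaction. We have not determined the $o(z)$ term in Eq. (18), and we do not claim that the logarithm in Eq. (28) is optimal. For $\eta\le2\eta_c$, Eq. (5) still holds at finite cutoff, but the asymptotic analysis needs further renormalization and remains to be done.
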